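\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}{\mathop{\mathbb{E}}\nolimits}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\claim}[2]{\par\medskip\noindent\textbf{#1.} \emph{#2}\par\medskip}
\begin{document}

\title{Nonlocality, Bayes' Formula and the Number of Outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been argued that Bell inequalities lose their force once Bell's product Ansatz is replaced by Bayes' formula, so that one outcome is conditioned on the other. For the full set of two-outcome measurements this replacement is now known to gain nothing. We show that with more outcomes the gain is unbounded. There are quantum states that violate Bell inequalities by arbitrarily large factors, although a single hidden-variable model, conditioned on the far outcome but not on the far setting, reproduces their statistics exactly for all measurements. These states are Bell local whenever one station makes only two-outcome measurements. A second construction separates the two forms with three outcomes, the least possible number. We also answer, in the negative, an open question on antipodal settings.
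\end{abstract}
\maketitle

\section{A puzzle: the far outcome}

\textsc{Einstein}, \textsc{Podolsky} and \textsc{Rosen} asked whether Quantum Mechanics can be completed, and \textsc{Bell} gave the question a testable form.\cite{epr,bell} Let two stations, Alice and Bob, make measurements $M$ and $N$ with outcomes $a$ and $b$. If a common cause $\lambda$, distributed independently of the settings, accounts for their correlation, then
\begin{equation}
P(a,b|M,N)=\int d\mu(\lambda)\,A(a|M,\lambda)\,B(b|N,\lambda).
\label{bell}
\end{equation}
We call this a \emph{Bell model}.

\textsc{Kracklauer}, following \textsc{Jaynes}, contended that the integrand should be written with \textsc{Bayes}' formula, so that one factor is conditioned on the event at the other station.\cite{krack,jaynes} His main conclusion was that Bell inequalities then cannot be derived. He also held that Eq.~(\ref{bell}) covers only uncorrelated pairs, which is mistaken: it asserts independence only at fixed $\lambda$.

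The main conclusion can be read in two ways. If the conditioning includes the far \emph{setting}, every nonsignalling table has the required form, with no need for $\lambda$. The more demanding reading admits only the far \emph{outcome}:
\begin{equation}
P(a,b|M,N)=\int d\mu(\lambda)\,A(a|M,\lambda)\,B(b|a,N,\lambda).
\label{bayes}
\end{equation}
We call this a \emph{Bayes model}. It is also known as a local model with outcome communication, or LHV+Out.

Such models reproduce all nonsignalling correlations with two binary settings per station, but with three settings they obey an inequality that entangled photons violate.\cite{chaves,brask,ring} The strongest results we know for whole states are those of \textsc{Vieira} \emph{et al.}\cite{vieira} They proved that a nonsignalling table with a Bayes model also has a Bell model, provided Alice has two outcomes and one of her settings is deterministic. Hence the two forms are equivalent for all projective measurements on a qubit--qudit state. They found an advantage for a Werner state when Alice's directions are confined to a hemisphere. They raised, but did not settle, the possibility of a nonlocal state having a Bayes model for \emph{all} measurements.

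Such states exist, and their nonlocality has no bound.

\claim{Theorem 1}{For every $d=2^k$ with $k\ge23$ there is a state of local dimension $d\,2^{9d}$ such that:
(i) it has a Bayes model for all measurements at both stations, in either order of conditioning;
(ii) it has a Bell model if either station is confined to two-outcome measurements;
(iii) with projective measurements, a Bell expression takes a value at least $d/(10^4k^2)$ times the largest modulus allowed by Eq.~(\ref{bell}).}

The factor in (iii) exceeds $1$ at $k=23$ and tends to infinity. The violation uses many outcomes, but a second state needs only one more than the theorem of \textsc{Vieira} \emph{et al.}\ allows.

\claim{Theorem 2}{There is a finite-dimensional state such that, for arbitrary measurements by Bob:
(i) it has a Bell model for all of Alice's two-outcome measurements;
(ii) it has a Bayes model for all her measurements with outcomes $1,2,3$.
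Yet (iii) it has no Bell model for a finite family of projective measurements with at most three outcomes for Alice and two for Bob.}

Parts (i) and (iii) also answer a question of \textsc{Nguyen} and \textsc{G\"uhne}, who asked whether three outcomes can reveal Bell nonlocality where two cannot, and proved the analogous statement for steering.\cite{nguyen} To our knowledge no Bell example was known for any number of outcomes. For two-qubit Werner states, extra outcomes have recently been shown not to help.\cite{zhang}

\section{First principles}

A measurement is a family of positive operators $(M_a)_{a\in\mathbb N}$ summing to $I$, with finitely many nonzero members. All relabellings, coarse-grainings and deterministic measurements are thus included. An \emph{effect} is an operator with $0\le E\le I$.

Call a state $\rho$ \emph{binary-local} if there are a probability measure $\mu$, responses $B(b|N,\lambda)$, and a probability $q(E,\lambda)$ of answering ``yes'' to each of Alice's effects, such that
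\begin{align}
\int d\mu\,q(E,\lambda)B(b|N,\lambda)&=\tr\rho(E\otimes N_b),\nonumber\\
\int d\mu\,B(b|N,\lambda)&=\tr\rho(I\otimes N_b).
\label{binary}
\end{align}
This is a Bell model in which Alice has two outcomes.

A state with a Bayes model is binary-local. Take for $q$ the probability of outcome $1$ of $(E,I-E)$, and give Bob the response $B(b|1,N,\lambda)$. The measurement $(I,0)$ supplies the second line. This is the argument of Ref.~\cite{vieira}. Our first step is a converse, which costs a factor of two whatever the dimension and the number of outcomes.

\claim{Lemma 1}{If $\rho$ is binary-local, with marginals $\rho_A$ and $\rho_B$, then $\frac12(\rho+\rho_A\otimes\rho_B)$ has a Bayes model for all measurements.}

The idea is to give each outcome label its own copy of $\lambda$, so that Alice's outcome tells Bob which copy to use. Selection among shared samples is familiar from simulations with communication,\cite{steiner,degorre} and the rule we need is of the kind studied in auction theory by \textsc{Border}.\cite{border}

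\emph{Proof.} Let $\xi_a$ be finitely many independent bits with means $p_a$, where $\sum_ap_a=1$. We first find a random rule that looks at all the bits and selects one label, with
\begin{equation}
\Pr(a\text{ selected}\,|\,\xi_a)=\tfrac12(p_a+\xi_a).
\label{rule}
\end{equation}

This is a transport problem. Each string $\xi$ supplies its probability and may ship it to any node $(a,\xi_a)$. Node $(a,1)$ demands $p_a(1+p_a)/2$, and node $(a,0)$ demands $p_a(1-p_a)/2$. Supply and demand both total $1$. By the max-flow min-cut theorem, a solution exists if no set of nodes demands more than its neighbours supply.

A set containing both $(a,0)$ and $(a,1)$ has every string as a neighbour. Any other set consists of nodes $(a,1)$, $a\in S$, and $(a,0)$, $a\in T$, with $S$ and $T$ disjoint. Its neighbours supply $1-Q\prod_Tp_a$, where $Q=\prod_S(1-p_a)$. Put $s_1=\sum_Sp_a$ and $s_2=\sum_Sp_a^2$. Bonferroni's inequality gives
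\[
Q\le1-s_1+\tfrac12(s_1^2-s_2)\le1-\tfrac12(s_1+s_2)\le1-s_2 .
\]
If $T$ is empty, the demand is $(s_1+s_2)/2\le1-Q$. If $t\in T$, the demand is at most
\[
\tfrac12(s_1+s_2)+\tfrac12(1-s_1-p_t^2)=\tfrac12(1+s_2-p_t^2),
\]
while
\[
Q\prod_Tp_a\le\tfrac12(Q^2+p_t^2)\le\tfrac12(1-s_2+p_t^2).
\]
The two bounds add up to $1$, so the rule exists.

Now let the hidden variable be a sequence $\lambda_1,\lambda_2,\dots$ of independent samples from $\mu$. Alice draws $\xi_a$ with mean $q(M_a,\lambda_a)$ for each nonzero $M_a$. These bits are independent, with overall means $p_a=\tr\rho_AM_a$. She outputs the label that the rule selects. Given $a$, Bob responds with $B(b|N,\lambda_a)$. The other bits are independent of $(\xi_a,\lambda_a)$, so
\begin{align*}
P(a,b)&=\av\big[\tfrac12(p_a+\xi_a)B(b|N,\lambda_a)\big]\\
&=\tfrac12p_a\tr\rho_BN_b+\tfrac12\tr\rho(M_a\otimes N_b).\quad\square
\end{align*}

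It remains to find a binary-local state so strongly nonlocal that the factor of two does not matter.

\section{The state and its algebra}

Throughout, $k\ge23$ and
\[
d=2^k,\qquad R=2^{9d},\qquad m=2^d,\qquad\kappa=2^{1-d}.
\]
On $\mathbb C^d$ we write $\tau=\tr/d$. The operator norm is $\|\cdot\|$ and the Hilbert--Schmidt norm is $\|\cdot\|_2$. A subscript on $\av$ denotes a uniform average.

Let $W_u$, $u\in\mathbb F_2^{2k}$, be the $d^2$ Hermitian Pauli operators on $k$ qubits, with $W_0=I$. Up to a phase, each is a real signed permutation matrix. Let $\Phi_u$ project onto $d^{-1/2}\sum_iW_u\ket i\otimes\ket i$. Then
\[
\tr\Phi_u(X\otimes Y)=\tau(W_uXW_uY^T).
\]

Alice holds a classical index $r$ and Bob a classical index $j$, both in $\{1,\dots,R\}$. Each also holds one half of a noisy entangled pair, and a table $h$ specifies which pair it is:
\begin{equation}
\rho_v=\av_{r,j}\proj r\otimes\proj j\otimes
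\Big[v\,\Phi_{h(r,j)}+(1-v)\frac{I}{d^2}\Big].
\label{state}
\end{equation}
This is a quantum one-time pad\cite{pad} whose key depends on both indices. Both marginals are maximally mixed, and their product is $\rho_0$.

For $s\ne0$, define a matrix of signs $H^s$ by
\[
W_{h(r,j)}W_sW_{h(r,j)}=H^s_{rj}W_s .
\]
Let $Z_n$ be the set of real vectors $\alpha$ with $R$ components such that $\sum_r|\alpha_r|\le1$ and $\max_r|\alpha_r|\le1/n$. We need $h$ to be a two-source extractor, which the random argument of \textsc{Chor} and \textsc{Goldreich} provides.\cite{chor}

\claim{Lemma 2}{There is a table $h$ such that, for all $s\ne0$, all integers $1\le n\le R$ and all $\alpha,\beta\in Z_n$,
$|\alpha^TH^s\beta|\le\epsilon_n:=8\sqrt{d/n}$.}

\emph{Proof.} Choose the entries of $h$ independently and uniformly. Each $H^s$ then has independent uniform signs. It suffices to bound $\alpha^TH^s\beta$ from above at extreme points of the symmetric set $Z_n$. These have $n$ entries $\pm1/n$, so there are at most $(2R)^{2n}\le e^{14dn}$ pairs. By Hoeffding's inequality, a given pair exceeds $\epsilon_n$ with probability at most $e^{-n^2\epsilon_n^2/2}=e^{-32dn}$. Finally, $d^2\sum_{n\ge1}e^{-18dn}<1$. $\square$

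Fix such a table. Its transpose has the same property, and each $\Phi_u$ is symmetric under exchange of the stations. What we prove about $\rho_v$ therefore holds with Alice and Bob interchanged.

For an effect $E$ of Alice and a measurement $N$ of Bob, put
\[
E_j=\av_rW_{h(r,j)}\bra rE\ket rW_{h(r,j)},\qquad
F_{bj}=\bra jN_b\ket j^T .
\]
Then $E_j$ is an effect on $\mathbb C^d$, and $(F_{bj})_b$ is a measurement. With $p_j=\tau(E_j)$ and $\Delta_j=E_j-p_jI$,
\begin{equation}
\tr\rho_v(E\otimes N_b)=\av_j\big[p_j\tau(F_{bj})+v\,\tau(\Delta_jF_{bj})\big].
\label{target}
\end{equation}
For the present state, $p_j=p$ does not depend on $j$.

Call $j$ \emph{strong} for $E$ if $\|\Delta_j\|>\kappa$, and \emph{weak} otherwise. An effect can undo the pad for a chosen $j$, but it can be strong for only a few. Indeed, the numbers $c_r(s)=\tau(\bra rE\ket rW_s)$ lie in $[-1,1]$, and
\[
\Delta_j=\sum_{s\ne0}W_s\,\av_rH^s_{rj}c_r(s).
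\]
Apply Lemma 2 with $n=R$, $\alpha_r=c_r(s)/R$ and $\beta_j=\pm1/R$. This gives $\av_j\|\Delta_j\|\le d^2\epsilon_R$. By Markov's inequality, the fraction $\sigma$ of strong indices obeys
\begin{equation}
m\sigma\le md^2\epsilon_R/\kappa=4d^{5/2}2^{-5d/2}\le\tfrac18 .
\label{few}
\end{equation}

\section{Underlying local models}
\label{models}

We now show that $\rho_{1/6}$ is binary-local, by mixing one model for the weak indices with another for the strong. The first is a threshold model in the tradition of \textsc{Werner} and \textsc{Barrett}.\cite{werner,barrett,almeida} The second uses rejection sampling, as detection-loophole models do.\cite{gisin} No run is discarded, however: Bob conceals his rejections in the choice of $j$.

Let $\psi$ be a Haar-random unit vector in $\mathbb C^d$. For a unit vector $f$, let $C(f)$ be the cap $|\langle f|\psi\rangle|^2>1/2$. Caps about orthogonal vectors are disjoint. Since $\Pr(|\langle f|\psi\rangle|^2>t)=(1-t)^{d-1}$, a cap has probability $\kappa$, and the mean squared overlap on it is $\frac12+\frac1{2d}$. By symmetry about $f$,
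\begin{equation}
\av\big[\proj\psi\;\big|\;\psi\in C(f)\big]=\tfrac12\big(\proj f+I/d\big).
\label{cap}
\end{equation}

\emph{Model I.} The hidden variable is $(j,\psi)$, with $j$ uniform. Bob outputs $b$ with probability $\bra\psi F_{bj}\ket\psi$. If $j$ is strong, Alice says yes with probability $p_j$.

If $j$ is weak and $p_j\le1/2$, write $E_j=\sum_it_i\proj{f_i}$, with least eigenvalue $t_{\min}$. She says yes with probability
\[
q=t_{\min}+\frac1{d\kappa}\sum_i(t_i-t_{\min})\,\mathbf 1[\psi\in C(f_i)].
\]
The caps are disjoint and $t_i-t_{\min}\le2\kappa$, so $0\le q\le\frac12+\frac2d\le1$. Equation~(\ref{cap}) gives
\[
\av_\psi\big[q\proj\psi\big]=(p_jI+\tfrac12\Delta_j)/d .
\]
If $j$ is weak and $p_j>1/2$, she applies this rule to $I-E_j$ and reverses the answer, which gives the same formula. Model I therefore yields
\begin{equation}
P(\text{yes},b)=\av_j\big[p_j\tau(F_{bj})+\tfrac12\mathbf 1_{\rm weak}(j)\,\tau(\Delta_jF_{bj})\big].
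\label{one}
\end{equation}

\emph{Model II.} The hidden variable is a list of $m$ independent pairs $(j_i,\psi_i)$, each distributed as before. Bob uses spectral decompositions
\[
F_{bj}=d\sum_c\omega_{bcj}\proj{f_{bcj}},\qquad\sum_{b,c}\omega_{bcj}=1 .
\]
For each $i$ he draws $(b_i,c_i)$ with the weights belonging to $j_i$. Trial $i$ \emph{succeeds} if $\psi_i\in C(f_{b_ic_ij_i})$. He outputs $b_i$ for the first successful trial. If none succeeds, he uses the index $j_1$ and draws a fresh $b$ with probability $\tau(F_{bj_1})$.

Each trial succeeds with probability $\kappa$, whatever $(j_i,b_i,c_i)$ may be. The pattern of successes is thus independent of these data. In particular the index $j$ that Bob uses is uniform, and given all indices and the pattern, his output has distribution $\tau(F_{bj})$.

Alice fixes a set $O$ of weak indices of density at least $1-1/(4m)$. She calls the list \emph{usable} if one entry $j_i$ is strong and all the others lie in $O$. On a usable list she says yes with probability
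\begin{equation}
p_{j_i}+\theta\bra{\psi_i}\Delta_{j_i}\ket{\psi_i},
\label{resp}
\end{equation}
where $\theta\in[0,1]$ is fixed below. This is a convex combination of $p_{j_i}$ and $\bra{\psi_i}E_{j_i}\ket{\psi_i}$, so it lies in $[0,1]$. On other lists she says yes with a constant probability $q_0$.

To evaluate the second term of Eq.~(\ref{resp}), condition on all indices and on the pattern of successes. Averaging Eq.~(\ref{cap}) with the weights $\omega$ shows that $\proj{\psi_i}$ has mean $I/d$ if trial $i$ succeeds. Its unconditional mean is $I/d$, so the same holds if the trial fails. Unless $i$ is the first success, Bob's output is conditionally independent of $\psi_i$, and the term contributes nothing because $\tr\Delta_{j_i}=0$. If $i$ is the first success, its contribution to outcome $b$, with $j=j_i$, is
\[
\frac\theta2\sum_c\omega_{bcj}\bra{f_{bcj}}\Delta_j\ket{f_{bcj}}
=\frac\theta2\,\tau(\Delta_jF_{bj}).
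\]
The probability that there is a first success and that the other $m-1$ indices lie in $O$ is
\[
\big(1-(1-\kappa)^m\big)\big(|O|/R\big)^{m-1}\ge\tfrac34(1-e^{-2})>\tfrac12 .
\]
It does not depend on $N$. Alice chooses $\theta$ so that $\theta$ times this probability is $1/2$. Model II then yields
\begin{equation}
P(\text{yes},b)=\av_j\big[g_j\tau(F_{bj})+\tfrac14\mathbf 1_{\rm strong}(j)\,\tau(\Delta_jF_{bj})\big].
\label{two}
\end{equation}
Here $g_j$ is the mean of her response at $\theta=0$ over lists with one entry fixed to $j$.

For the state~(\ref{state}), take $q_0=p$ and let $O$ consist of all weak indices, as Eq.~(\ref{few}) permits. Then $g_j=p$. Both models give Bob the correct marginal $\av_j\tau(F_{bj})$, and in neither does his response or the hidden variable depend on $E$. Mixing them with weights $1/3$ and $2/3$ gives exactly Eq.~(\ref{target}) with $v=1/6$.

So $\rho_{1/6}$ is binary-local. By Lemma 1, $\rho_{1/12}$ has a Bayes model for all measurements, and hence is binary-local too. This proves parts (i) and (ii) of Theorem 1 for the state $\rho_{1/12}$.

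\section{Failure of Bell's Ansatz}

For $x\in\{\pm1\}^d$, let $P_x$ project onto $x/\sqrt d$. For $a\in\mathbb F_2^k$, let $P_{x,a}$ be the conjugate of $P_x$ by the diagonal Pauli operator with entries $(-1)^{a\cdot i}$. For each $x$ these $d$ real projectors form a measurement.

On setting $x$, Alice reads $r$, makes this measurement and reports $(r,a)$. On setting $y$, Bob likewise reports $(j,b)$. They are given the score
\[
G=d\,\tr\big[P_{x,a}W_{h(r,j)}P_{y,b}W_{h(r,j)}\big]-1 .
\]
Our Bell expression $\mathcal S$ is the expected score for independent uniform $x$ and $y$. A cross-entropy score of this type appears in Ref.~\cite{kret}, and the use of hypercontractivity to obtain large violations is due to \textsc{Buhrman} \emph{et al.}\cite{brsw}

On $\rho_v$, an outcome has probability $(1+vG)/(Rd)^2$. For fixed outcomes and random settings, $G+1$ is distributed as $1/d$ times the square of a sum of $d$ independent signs. So $G$ has mean $0$ and second moment $2-2/d$, and
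\begin{equation}
\mathcal S(\rho_v)=v\,(2-2/d).
\label{quantum}
\end{equation}

For the local bound we use \textsc{Bonami}'s inequality: a real polynomial $f$ of degree two in independent uniform signs satisfies $(\av|f|^\ell)^{1/\ell}\le(\ell-1)(\av f^2)^{1/2}$ for $\ell\ge2$.\cite{bonami}

\claim{Lemma 3}{Let $\mathcal A\subseteq\{\pm1\}^d$ have density $w$, let $u(x)$ take at most $L$ values, and put
$X=\av_x\mathbf 1_{\mathcal A}(x)\,W_{u(x)}(P_x-I/d)W_{u(x)}$.
Then, for $\ell\ge2$,
$\|X\|_2\le(\sqrt2\,\ell/d)\,L^{1/\ell}w^{1-1/\ell}$.}

\emph{Proof.} Suppose $X\ne0$. Each $W_uXW_u$ is real and symmetric with zero diagonal. Hence $f_u(x)=x^TW_uXW_ux/\|X\|_2$ has $\av f_u^2=2$. By H\"older's inequality,
\[
d\|X\|_2=\av_x\mathbf 1_{\mathcal A}f_{u(x)}(x)
\le w^{1-1/\ell}\Big(\sum_u\av|f_u|^\ell\Big)^{1/\ell},
\]
where the sum has at most $L$ terms. Apply Bonami's inequality to each. $\square$

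With finitely many settings, a Bell model is a mixture of deterministic responses $r(x),a(x)$ and $j(y),b(y)$. Fix such responses. Let $w_r$ be the probability that $r(x)=r$, and put
\[
X_r=\av_x\mathbf 1[r(x)=r]\,(P_{x,a(x)}-I/d).
\]
Define $w'_j$ and $Y_j$ similarly for Bob. Then
\begin{equation}
\mathcal S=d\sum_{r,j}\tr\big[X_rW_{h(r,j)}Y_jW_{h(r,j)}\big].
\label{split}
\end{equation}
Call an index \emph{heavy} if its probability exceeds $d^{-7}$, and \emph{light} otherwise. Take $\ell=9k$ and $L=d^2$ in Lemma 3, so that $(Ld^7)^{1/\ell}=2$. The sum splits into three parts.

First, let $r$ be heavy. Lemma 3 gives $\|X_r\|_2\le2\sqrt2\,\ell w_r/d$. A product of Pauli operators is a Pauli operator up to a phase, so the lemma also applies to the whole of $\sum_jW_{h(r,j)}Y_jW_{h(r,j)}$, and bounds its norm by $2\sqrt2\,\ell/d$. By the Cauchy--Schwarz inequality, the terms with heavy $r$ total at most $8\ell^2/d$ in modulus.

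Second, take the terms with heavy $j$ and light $r$. The same argument applies with the stations exchanged and $\mathcal A=\{x:r(x)\text{ is light}\}$. It again gives $8\ell^2/d$.

Third, take the terms with both indices light. Put $\alpha^s_r=\tr X_rW_s$ and $\beta^s_j=\tr Y_jW_s$ on light indices, and zero on heavy ones. For $s\ne0$ we have $|\alpha^s_r|\le w_r$ and $|\beta^s_j|\le w'_j$, so both vectors lie in $Z_{d^7}$. Expanded in Pauli operators, this part equals $\sum_{s\ne0}(\alpha^s)^TH^s\beta^s$. By Lemma 2 its modulus is at most $d^2\epsilon_{d^7}=8/d$.

Every Bell model therefore obeys
\begin{equation}
|\mathcal S|\le\frac{1296k^2+8}{d}\le\frac{1300k^2}{d}.
\label{ineq}
\end{equation}
By Eq.~(\ref{quantum}), $\mathcal S(\rho_{1/12})\ge1/7$. This completes the proof of Theorem 1.

It also follows that \emph{no fixed number of outcomes reveals the nonlocality of every nonlocal state}. For a measurement with at most $n$ outcomes, take $q_a=q(M_a,\lambda)$ from the model for $\rho_{1/6}$ and put $p_a=\tr\rho_AM_a$. In the manner of Refs.~\cite{barrett,hirsch}, let Alice respond with the probabilities
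\[
p_a+\frac1n\Big(q_a-p_a\sum_{a'}q_{a'}\Big).
\]
These are nonnegative and sum to $1$. By Eq.~(\ref{binary}) they give a Bell model for $\rho_{1/(6n)}$. That state nevertheless violates Eq.~(\ref{ineq}) once $k$ is large.

\section{Second puzzle: three outcomes versus two}

Model II works because Bob may choose among many indices. To prove Theorem 2, we give Alice an extra system in a state $\varphi_j$, chosen so that three-outcome tests forbid this freedom while two-outcome tests do not. Exclusion of triples has been used similarly to limit the overlap of hidden-variable distributions for a single system.\cite{bclm} Put $D=700d$ and $\eta=2^{-5d/8}$.

\claim{Lemma 4}{There are unit vectors $\varphi_1,\dots,\varphi_R$ in $\mathbb C^D$ such that:
(a) $\frac13<|\langle\varphi_j|\varphi_{j'}\rangle|<\frac12$ for $j\ne j'$;
(b) for each unit vector $e$, the fraction of $j$ with $|\langle e|\varphi_j\rangle|<\eta$ is at most $1/(16m)$.}

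\emph{Proof.} Take $\varphi_j=\sqrt{5/12}\,\ket0+\sqrt{7/12}\,\chi_j$, where the $\chi_j$ are independent Haar-random unit vectors orthogonal to $\ket0$. A given pair has $|\langle\chi_j|\chi_{j'}\rangle|\ge1/7$ with probability $(48/49)^{D-2}\le e^{-14d}$. Since $R^2\le e^{13d}$, property (a) fails with probability at most $e^{-d}$.

Fix $e$, and let $e'$ be its component orthogonal to $\ket0$. If $\|e'\|<1/2$, then $|\langle e|\varphi_j\rangle|>1/6>2\eta$. Otherwise we use the fact that a coordinate of $\chi_j$ has density at most $D/\pi$ in the complex plane. In both cases,
\[
\Pr\big(|\langle e|\varphi_j\rangle|<2\eta\big)\le28D\eta^2\le1/(32m).
\]
By Hoeffding's inequality, the fraction of such $j$ exceeds $1/(16m)$ with probability at most $\exp(-2^{7d}/512)$. A union bound over an $\eta$-net of the unit sphere, of size at most $(3/\eta)^{2D}$, shows that (b) fails with probability less than $1/2$. $\square$

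Let $\tilde\rho_v$ be the state~(\ref{state}) with a factor $\proj{\varphi_j}$, held by Alice, inserted under the average. Equation~(\ref{target}) still holds if $\bra rE\ket r$ is replaced by $\bra{\varphi_j,r}E\ket{\varphi_j,r}$ in the definition of $E_j$. But now $p_j=\bra{\varphi_j}\bar E\ket{\varphi_j}$ varies with $j$, where $\bar E$ is the normalized partial trace of $E$ onto $\mathbb C^D$. We prove Theorem 2 for $\tilde\rho_{1/240}$.

\emph{The two-outcome model.} Expand $E$ in its $D^2$ blocks over $\mathbb C^D$, and separate the real and imaginary parts of the Pauli coefficients. The argument for Eq.~(\ref{few}) applies to each part, so the bound grows by at most a factor $2D^2$:
\begin{equation}
m\sigma\le8D^2d^{5/2}2^{-5d/2}\le\delta:=\eta^2\kappa/d\le\tfrac18 .
\label{few2}
\end{equation}
Call $j$ \emph{extreme} if $\min(p_j,1-p_j)<\delta$. Because $\|\Delta_j\|\le d\min(p_j,1-p_j)$, a strong index has both $p_j$ and $1-p_j$ above $\kappa/d$, and is not extreme.

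If a strong index exists, $\bar E$ and $I-\bar E$ thus each have an eigenvalue above $\kappa/d$. Lemma 4(b), applied to the two eigenvectors, shows that at most a fraction $1/(8m)$ of the indices are extreme. In Model II we may then take for $O$ the weak indices that are not extreme. If there is no strong index, no list is usable, and Eq.~(\ref{two}) holds with $g_j=q_0$.

By Lemma 4(a), any two of the states $\varphi_j$ are within trace distance $\sqrt{8/9}<17/18$. The least and greatest of the $p_j$ therefore satisfy $p_{\min}+1-p_{\max}\ge1/18$. Choose
\[
q_0=\frac{p_{\min}}{p_{\min}+1-p_{\max}},
\]
so that $q_0\le18p_j$ and $1-q_0\le18(1-p_j)$ for all $j$.

If $j$ is extreme, no list containing it is usable, and $g_j=q_0$. If $j$ is strong, $g_j$ lies between $q_0$ and $p_j$. For any other $j$, Eq.~(\ref{few2}) gives $|g_j-q_0|\le m\sigma\le\min(p_j,1-p_j)$. In every case,
\[
g_j\le19p_j,\qquad1-g_j\le19(1-p_j).
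\]
Hence $(39p_j-2g_j)/37$ lies in $[0,1]$.

Define Model III by sharing a uniform $j$, letting Alice say yes with this last probability, and letting Bob output $b$ with probability $\tau(F_{bj})$. Mix Models I, II and III with weights $1/40$, $2/40$ and $37/40$. By Eqs.~(\ref{one}) and (\ref{two}), the result is Eq.~(\ref{target}) with $v=1/80$. So $\tilde\rho_{1/80}$ is binary-local. So is $\tilde\rho_{1/240}$, its mixture with the separable state $\tilde\rho_0$. This proves (i).

\emph{The Bayes model.} To the hidden variable $\lambda$ of the model for $\tilde\rho_{1/80}$, append a uniform label $c\in\{1,2,3\}$. Append also an index $J$, drawn from Bob's response at $\lambda$ to the measurement of $j$ alone. Write $p_j(M_a)$ for the value of $p_j$ belonging to the effect $M_a$.

Alice outputs $c$ with probability $q(M_c,\lambda)$. Otherwise she outputs $a\ne c$ with probability $p_J(M_a)/(1-p_J(M_c))$. Bob responds with $B(b|N,\lambda)$ if $a=c$, and with $\tau(F_{bJ})$ if not.

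By Eq.~(\ref{binary}), given $c$, the event that $a\ne c$ and $J=j$ has probability $(1-p_j(M_c))/R$. A vanishing denominator thus occurs with probability zero. It also follows that the outcomes $(a,b)$ with $a\ne c$ have their probabilities in $\tilde\rho_0$, while those with $a=c$ have their probabilities in $\tilde\rho_{1/80}$. Averaging over $c$ gives $\tilde\rho_{1/240}$, which proves (ii).

\emph{Nonlocality.} We use the criterion of \textsc{Caves}, \textsc{Fuchs} and \textsc{Schack}.\cite{cfs} Let three pure states have squared overlaps $o_1,o_2,o_3$, with $\sum o_i<1$ and $(1-\sum o_i)^2>4o_1o_2o_3$. Then there is a three-outcome projective measurement whose $i$th outcome never occurs on the $i$th state. By Lemma 4(a), every triple of distinct $\varphi_j$ qualifies.

Give Alice all these tests on $\mathbb C^D$. Give her also the yes--no tests $(j,x)$, with projectors
\[
\sum_r\proj r\otimes W_{h(r,j)}P_xW_{h(r,j)} .
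\]
Give Bob the yes--no tests $(j,y)$, with projectors $\proj j\otimes P_y$. For equal $j$,
\begin{equation}
P(\text{yes},\text{yes})=\frac{1+v\,G_0(x,y)}{Rd^2},\quad
G_0=d\tr P_xP_y-1 .
\label{yy}
\end{equation}

Suppose these statistics were a mixture of deterministic responses. For one such response of positive weight, let $\mathcal A_j$ and $\mathcal B_j$ be the sets of $x$ and $y$ answered yes at index $j$. At most two of the $\mathcal B_j$ are nonempty. For if three were, Alice's answer to the test of that triple would exclude an index at which Bob sometimes says yes, and this joint event has probability zero.

Let $z_j$ be $d^2$ times the product of the densities of $\mathcal A_j$ and $\mathcal B_j$. Lemma 3, with $L=1$ and $\ell=k$, gives
\[
d^2\av_{x,y}\big[\mathbf 1_{\mathcal A_j}\mathbf 1_{\mathcal B_j}G_0\big]
\le\frac{8k^2}{d}z_j^{1-1/k}
\le\frac{8k^2}{d}\big(\mathbf 1[z_j>0]+z_j\big).
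\]
Sum over $j$ and average over the mixture. By Eq.~(\ref{yy}), the left side becomes $v(2-2/d)$, and $\sum_jz_j$ has mean $1$. At most two $z_j$ are nonzero, so
\[
v\,(2-2/d)\le24k^2/d .
\]
This is false for $v=1/240$ and $k\ge23$. Theorem 2 is proved.

\section{Antipodal settings}

One question about two outcomes remains. \textsc{Vieira} \emph{et al.}\ asked whether their deterministic setting can be replaced by the requirement that each of Alice's settings come with an \emph{antipode}, that is, the same setting with its outcomes exchanged (Open Question 1 of Ref.~\cite{vieira}). They verified by linear programming that it can, for up to four pairs of settings. With five pairs it cannot.

\claim{Theorem 3}{There is a nonsignalling table with binary outcomes and five antipodal pairs of settings for Alice that has a Bayes model but no Bell model.}

\emph{Proof.} Alice's settings are $(i,s)$, with $i\in\{1,\dots,5\}$ and $s=\pm1$. Bob's are $y\in\{\pm1\}^5$. The hidden variable consists of an index $i_0$ and two signs $\alpha,\beta$, all uniform and independent. Alice outputs $a=s\alpha$ if $i=i_0$, and $a=\beta$ otherwise. Bob outputs $1$ if $y_{i_0}=\alpha$ and $a=-\beta$, and $0$ otherwise. This Bayes model gives
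\[
P(a,1)=\tfrac1{20}\mathbf 1[a=sy_i],\qquad P(a,0)=\tfrac12-P(a,1).
\]
The table is nonsignalling, and reversing $s$ reverses $a$.

In a Bell model, a deterministic response of positive weight that gives $1$ at $y$ must give $a=y_i$ at every setting $(i,+1)$. It can do so for at most one $y$. Hence $\sum_yP(b=1|y)\le1$, whereas the table gives $32/20$. $\square$

The question concerns nonsignalling tables, and we do not claim that this one is quantum.

\section{Conclusions}

The contention that \textsc{Bayes}' formula escapes Bell inequalities is false for the singlet, but true in a strong sense for other states. For these, conditioning on the far outcome alone reproduces every measurement exactly, while \textsc{Bell}'s Ansatz fails by an arbitrarily large factor. Lemma 1 identifies what the formula provides: up to a factor of two in visibility, a state has a Bayes model precisely when it is local for Alice's yes--no questions. The equivalence found in Ref.~\cite{vieira} is special to two outcomes, and fails at three.

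None of this restores local causality. In Eq.~(\ref{bayes}), Bob's response depends on a distant event even after $\lambda$ is fixed, and Eq.~(\ref{ineq}) shows that for our states no common cause can replace that dependence.

The examples are existence results. The table $h$ is chosen at random, and the dimensions are very large. We have not determined the least dimension in which the two forms differ, nor whether they can differ for general measurements on two qubits.

\end{document}
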